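# Learning a common subspace from an ambiguous set observation in polynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Peng posed the problem of learning one subspace that economically covers every small-doubling set $A\subseteq\mathbb F_2^n$ with $|A\triangle B|\le(1-\varepsilon)|A|$, given samples and membership queries for $B$. For doubling constant $K$, that learner takes time $n^{O(\sqrt{K/\varepsilon})}$ and its cover is larger than the statistical bound by a large power of $1/\varepsilon$. We give a learner that runs in time $\mathrm{poly}(n,K,1/\varepsilon)$ and whose cover has size $\varepsilon^{-1-o(1)}$ for fixed $K$, which is optimal up to the $o(1)$. A second learner attains the statistical bound exactly, with polynomially many queries and in fixed-parameter time. This answers both quantitative questions left open by Peng.

## 1. The problem and the results

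Let $G=\mathbb F_2^n$, $K\ge1$ and $0<\varepsilon\le1$. Logarithms are to base 2. A nonempty set $A\subseteq G$ is *compatible* with $B\subseteq G$ if
$$|A+A|\le K|A|\qquad\text{and}\qquad|A\triangle B|\le(1-\varepsilon)|A|.$$
For a subspace $V$, the *cost* $q_A(V)$ is the number of $V$-cosets meeting $A$ if $|V|\le|A|$, and is $\infty$ otherwise.

*Access* to a set means a membership oracle together with independent uniform samples. The learner receives $K$, $\varepsilon$, a failure probability $\rho\le1/2$, and access to a set $B$ that has at least one compatible set. It must output one $V$ whose cost is small for all compatible $A$ simultaneously. No cardinalities are supplied.

Let $p=p(K)$ be a given integer such that every set $A$ of doubling at most $K$ is covered by $p$ cosets of a subspace of size at most $|A|$. By the polynomial Freiman–Ruzsa (PFR) theorem [GGMT] and Liao's refinement [L], we may assume $p\le2K^9$.

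### Previous results

Peng [P, Theorems 1–3] proved the following.

* Samples alone give cost $2Kp/\varepsilon$, in time exponential in $n$. Cost $1/\varepsilon$ can be necessary even when $K=1$.
* Under a noisy-parity assumption, no sample-only learner achieves constant cost in polynomial time.
* With membership queries, cost $O\big((K/\varepsilon)^{5/2}P_{\rm PFR}(O(K^4/\varepsilon^4))\big)$ is achievable with queries and time
$$g(K,1/\varepsilon)\,(1+n+\log(1/\rho))^{O(\sqrt{K/\varepsilon})}.$$
Here $g$ is computable and $P_{\rm PFR}$ is the covering polynomial of an algorithmic PFR routine derived from [CBADG]. Even a linear $P_{\rm PFR}$ would give only $\varepsilon^{-13/2}$.

Peng obtains fixed-parameter time only when $1-\varepsilon\le c/\sqrt K$. Appendices N.1 and N.2 of [P] ask whether the query learner can match the statistical cost, and whether it can be made fixed-parameter tractable in general.

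Arunachalam, Dutt, Grewal and Gupte [ADGG] have since solved the uncorrupted problem ($B=A$) in time $\mathrm{poly}(n,K)$ with cost $K^{O(1)}$. Substituting their theorem into [P] gives polynomial time when $1-\varepsilon\le c/\sqrt K$. In general it leaves both the exponent $\sqrt{K/\varepsilon}$ and the form of the cost unchanged.

### New results

**Theorem 1 (polynomial time, nearly optimal dependence on $\varepsilon$).** There are an absolute constant $C$ and a learner using $\mathrm{poly}(n,K,1/\varepsilon,\log(1/\rho))$ time, samples and queries with the following guarantee. With probability at least $1-\rho$, its output $V$ satisfies, for every compatible $A$,
$$q_A(V)\le(2K)^C\,\varepsilon^{-1-\omega},\qquad \omega=C\left[\log\Big(2+\frac{\log(1/\varepsilon)}{\log(2K)}\Big)\right]^{-1/9}.$$
In particular, for every $\delta>0$ the same output has cost at most $(2K)^{C_\delta}\varepsilon^{-1-\delta}$, where $C_\delta$ depends only on $\delta$.

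**Theorem 2 (the statistical cost exactly).** There is a learner using $\mathrm{poly}(n,K,1/\varepsilon,\log(1/\rho))$ samples and queries, and time
$$(2K/\varepsilon)^{O(\log(2K/\varepsilon))}\,\mathrm{poly}(n,\log(1/\rho)),$$
whose output $V$ satisfies, with probability at least $1-\rho$,
$$q_A(V)\le 2Kp/\varepsilon\le4K^{10}/\varepsilon\qquad\text{for every compatible }A.$$

Theorem 2 answers both of Peng's questions with one algorithm. Theorem 1 goes beyond fixed-parameter time: the degree of its running time is an absolute constant. Section 7 shows that $\Omega(1/\varepsilon)$ oracle calls are necessary. We do not obtain the exact cost $2Kp/\varepsilon$ in fully polynomial time, and the exponent of $K$ in Theorem 1 is not optimized.

### Approach

Peng's exponent arises from repeatedly deleting implicitly defined sets. Deleting explicit cosets instead removes that recursion (Lemma 3). This alone still loses a large power of $1/\varepsilon$ in the cost, and Theorem 1 must overcome two further difficulties.

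First, $A\cap B$ may have density only $\varepsilon$ in $A$. We pass to a convolution power whose entropy has almost stopped growing (Lemma 4). The pigeonhole idea comes from the asymmetric Balog–Szemerédi–Gowers theorem [TV, §2.6], which was made algorithmic for explicit integer sets in [FJX].

Second, two compatible sets may share only an $\varepsilon$-fraction of $B$, so covering 99% of one says nothing about the other. We split $B$ into spread pieces, in the spirit of the decompositions in [KM, LLM]. A dimension-exchange argument (Section 5) then serves all compatible sets without locating their small overlaps.

## 2. Preliminaries

A *flat* is a coset of a subspace. Write $\mu_S$ for the uniform measure on $S$, and put $b=|B|$, $\mu=\mu_B$ and $\gamma_A=\varepsilon|A|/b$. Compatibility implies $2|A\cap B|\ge b+\varepsilon|A|$. Hence
$$\mu(A)\ge\tfrac12+\tfrac12\gamma_A,\qquad \gamma_A>\varepsilon/2,\qquad |A|\le b/\varepsilon.\tag{1}$$
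For each compatible $A$, fix a subspace $H_A$ with $|H_A|\le|A|$ such that $p$ cosets of $H_A$ cover $A$.

For subspaces $W,X$, let
$$e(W,X)=\dim W-\dim(W\cap X).$$
This is the dimension of the image of $W$ in $G/X$. It is therefore monotone in $W$ and satisfies
$$\begin{aligned}
e(W,Z)&\le e(W,X)+e(X,Z),& e(W+W',X)&\le e(W,X)+e(W',X),\\
e(W,X\cap X')&\le e(W,X)+e(W,X'),& \dim(X\cap Z)&\ge\dim(W\cap Z)-e(W,X).
\end{aligned}\tag{2}$$

**Randomness.** "With high probability" (whp) means with failure probability at most any prescribed $\zeta$, at the price of a factor $\mathrm{poly}(\log(1/\zeta))$ that we suppress. Each algorithm below makes a predetermined polynomial number of randomized calls, each with fresh randomness and a time limit. By dividing the failure probability among them, we may assume that every call whose hypotheses hold succeeds.

Rejection sampling uses blocks of fixed length, determined by a known lower bound on the acceptance probability. Conditional on success, its outputs are exact and independent.

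Given $M$ subspaces, $O(\tau^{-2}(n+\log M))$ samples whp estimate the masses of all their cosets to within $\tau$. This follows from Hoeffding's inequality and a union bound.

**Cited results.** Besides PFR, we use four results. Shannon entropy is denoted by $\mathbb H$.

**(A) Entropic PFR** ([GGMT], with the constant from [L]). Let $\mathbf x,\mathbf x'$ be independent and identically distributed in $G$. There is a subspace $U$, with quotient map $\pi$, such that
$$\mathbb H(\pi\mathbf x)+\big(\dim U-\mathbb H(\mathbf x\mid\pi\mathbf x)\big)\le10\big(\mathbb H(\mathbf x+\mathbf x')-\mathbb H(\mathbf x)\big).$$
The left side is twice the entropic Ruzsa distance between $\mathbf x$ and $\mu_U$.

**(B) Algorithmic PFR** [ADGG, Theorem 1.2]. Suppose we have access to $Y$ with $|Y+Y|\le K'|Y|$, where $K'\ge2$. In time $\mathrm{poly}(n,K')$ one can whp find a subspace $W$ with $|W|\le|Y|$ such that $K'^{O(1)}$ cosets of $W$ cover $Y$.

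**(C) Algorithmic Balog–Szemerédi–Gowers** [P, Theorem 5 and Appendix B]. Given access to $R$ and $\alpha\in(0,1)$, a $\mathrm{poly}(n,1/\alpha)$-time algorithm returns either FAIL or a description of a fixed set $Y\subseteq R$. Membership in $Y$ is decided deterministically with $\mathrm{poly}(n,1/\alpha)$ time and queries to $R$. Whp both of the following hold:

* any returned $Y$ has $|Y|=\Omega(\sqrt\alpha\,|R|)$ and $|Y+Y|=O(\alpha^{-4}|Y|)$;
* FAIL is not returned if $\mathsf E(R)\ge\alpha|R|^3$, where $\mathsf E(R)$ counts the solutions of $x_1+x_2=x_3+x_4$ in $R$.

**(D) Goldreich–Levin** [GL]. Given queries to $f:\mathbb F_2^m\to\{0,1\}$, in time $\mathrm{poly}(m,1/\theta)$ one can whp list $O(\theta^{-2})$ characters, including every $\chi$ with $|\mathbb E f\chi|\ge\theta$.

## 3. Finding flats

**Lemma 3.** There is an absolute constant $c_1\geq 1$ with the following property. Given access to a nonempty set $S$ and $T\ge2$, in time $\mathrm{poly}(n,T)$ one can whp list $T^{O(1)}$ subspaces, each of size at most $|S|$, such that the following holds. For every flat $x+U$ with
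$$|S\cap(x+U)|\ge\max(|S|,|U|)/T,$$
some listed $W$ has $|W\cap U|\ge|S|/T^{c_1}$.

*Proof.* Start with $R=S$ and repeat these steps.

1. Estimate $|R|/|S|$. Use the estimate to stop only if $|R|<|S|/(2T)$ and to continue only if $|R|\ge|S|/(4T)$.
2. Run (C) on $R$ with $\alpha=1/(16T^5)$, and stop on FAIL. Otherwise apply (B) to the returned set $Y$, obtaining $W$.
3. Some coset of $W$ now contains at least $2|S|/T^{c}$ points of $R$, for an absolute constant $c$. By sampling, find one containing at least $|S|/T^c$ points of $R$. Delete that entire coset from $R$, and add $W$ to the list.

There are at most $T^c$ deletions. The set $R$ is always $S$ minus an explicit list of flats, so a membership query to $R$ costs one query to $S$. Both $R$ and $Y$ have density $T^{-O(1)}$ in $S$ and can be sampled by rejection. The running time follows.

Let $Z=S\cap(x+U)$ be as in the statement, so that $|U|\le T|S|$. As long as $|Z\cap R|\ge|Z|/2$, we have $|R|\ge|S|/(2T)$. By Cauchy–Schwarz we also have
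$$\mathsf E(R)\ge\frac{|Z\cap R|^4}{|U|}\ge\frac{|S|^3}{16T^5}\ge\alpha|R|^3.$$
Thus the procedure cannot stop until half of $Z$ has been deleted. Some deleted coset $y+W$ therefore meets $x+U$ in at least $|S|/(2T^{c+1})$ points. That intersection is a coset of $W\cap U$. ∎

Lemma 3 loses a power of the inverse density of $S$ in the flat. The next lemma makes that power arbitrarily small.

**Lemma 4.** There is an absolute integer $c_2$ with the following property. Let $k,\ell,J,\lambda$ be positive integers with $\lambda\ge c_2(2^J\ell+k/J)$. Given access to a nonempty set $Y$, call a flat $F^*$ *admissible* if
$$|F^*|\le2^k|Y|\qquad\text{and}\qquad|Y\cap F^*|\ge2^{-\ell}|Y|.$$
In time $\mathrm{poly}(n,2^{k+\lambda})$, an algorithm $\mathrm{Find}(Y)$ whp returns a flat $F$ such that

* $|Y\cap F|\ge2^{-\lambda}|Y|$, and
* $\dim F\le\dim F^*+\lambda$ for every admissible $F^*$.

*Proof.* Put $\kappa=\lceil2^J\ell+k/J\rceil$ and $\Delta=10\kappa$. The algorithm builds a list of subspaces that includes $G$, and estimates the $\mu_Y$-masses of their cosets to within $2^{-\lambda}$. Among cosets with estimate at least $2^{1-\lambda}$, it returns one of least dimension. This ensures the first conclusion.

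For the second, fix an admissible $F^*$ of least dimension, if one exists. It suffices to put on the list a subspace of dimension at most $\dim F^*+\lambda$ that has a coset of mass at least $2^{2-\lambda}$.

*Step 1: a structured convolution power.* Let $P=\mu_{Y\cap F^*}$ and $Q=\mu_Y$. Let $P_j,Q_j$ be their $2^j$-fold convolution powers. Since $Q\ge2^{-\ell}P$ pointwise, we have $Q_j\ge2^{-\kappa}P_j$ for $j\le J$.

Each $P_j$ is supported on a translate of $F^*$. Hence the entropies $\mathbb H(P_j)$ are nondecreasing and lie in $[\log|Y|-\ell,\ \log|Y|+k]$. For some $0\le j<J$, therefore,
$$\mathbb H(P_{j+1})-\mathbb H(P_j)\le(k+\ell)/J\le\kappa.$$

Apply (A) to $\mathbf x\sim P_j$, obtaining $U$. The left side of (A) is the $P_j$-weighted average, over cosets $\Omega$ of $U$, of
$$\log\frac1{P_j(\Omega)}+\big(\dim U-\mathbb H(\mathbf x\mid\mathbf x\in\Omega)\big).$$
Both terms are nonnegative, so for some $\Omega$ both are at most $\Delta$. The conditional entropy is at most $\dim F^*$, so
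$$\dim U\le\dim F^*+\Delta.\tag{3}$$
Since $P_j$ is an average of translates of $P$, some $U$-coset has $P$-mass at least $2^{-\Delta}$. Consequently
$$\text{some $U$-coset has $Q$-mass at least }2^{-2\Delta}.\tag{4}$$

Let $Z$ be the set of points whose probability, conditional on $\mathbf x\in\Omega$, is at least $1/(2|U|)$. The conditional probability $z$ of $Z$ is at least $1/2$. Moreover
$$\dim U-\Delta\le\mathbb H(\mathbf x\mid\mathbf x\in\Omega)\le1+z\log|Z|+(1-z)\dim U.$$
It follows that
$$|Z|\ge2^{-3\Delta}|U|,\qquad Q_j(x)\ge\frac{2^{-\kappa-\Delta-1}}{|U|}\ge\frac{2^{-2\Delta}}{|U|}\quad(x\in Z).\tag{5}$$

*Step 2: an accessible level set.* Define
$$\varphi(x)=|Y|\,Q_j(x)=\Pr[x+y_1+\dots+y_{2^j-1}\in Y],$$
where the $y_i$ are independent and uniform in $Y$. Then $0\le\varphi\le1$ and $\sum_x\varphi(x)=|Y|$.

Let $\sigma$ be the power of two with $\sigma\le2^{-2\Delta}|Y|/|U|<2\sigma$. By (3) and (5), $\varphi\ge\sigma$ on $Z$ and $2^{-k-3\Delta}\le\sigma\le1$. The algorithm tries all pairs $(j,\sigma)$ in these ranges, each under a time limit. We analyze the correct pair; other pairs can only add entries to the list.

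As in [P], we store one sample to define a fixed set. Draw $M=O(n\sigma^{-2})$ independent copies $z_i$ of $y_1+\dots+y_{2^j-1}$, and put
$$\tilde\varphi(x)=\frac1M\sum_{i=1}^M1_Y(x+z_i),\qquad S=\{x:\tilde\varphi(x)\ge\sigma/2\}.$$
Whp $|\tilde\varphi-\varphi|\le\sigma/4$ on all of $G$. Then
$$Z\subseteq S,\qquad|S|\le4|Y|/\sigma\le2^{3\Delta}|U|.\tag{6}$$

Membership in $S$ takes $M$ queries to $Y$. To sample $S$, take $x=y+z_i$ with $y\in Y$ and $i$ uniform. This produces $x$ with probability $\tilde\varphi(x)/|Y|$. Reject if $x\notin S$, and otherwise accept with probability $\sigma/(2\tilde\varphi(x))$. An accepted point is uniform in $S$, and the acceptance probability is $\sigma|S|/(2|Y|)\ge2^{-6\Delta}$.

*Step 3: decoding.* Run Lemma 3 on $S$ with $T=2^{6\Delta}$, and add its output to the list. By (5) and (6), the flat $\Omega$ satisfies its hypothesis. So some listed $W$ has
$$|W|\le2^{3\Delta}|U|,\qquad|W\cap U|\ge2^{-(3+6c_1)\Delta}|U|.$$
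By (3), $\dim W\le\dim F^*+4\Delta$. By (4), some $W$-coset has $Q$-mass at least $2^{-(5+6c_1)\Delta}$. Both requirements hold when $c_2$ is large enough. ∎

## 4. Decomposing the observation

Let $u_0\ge20$ be a sufficiently large absolute constant. In this section and the next, $u\ge u_0$ is an integer and $N$ is a multiple of $u^8$ with
$$N\ge\log(1/\varepsilon)+5,\qquad N\ge2^{u^9}\log(2K).\tag{7}$$
Put $s_i=N/u^i$ for $i\in\{1,2,4,8\}$, and put $\beta=1/(20u)$. Each of $N,s_1,s_2,s_4,s_8,1$ is at least 20 times the next. Also $\log(2p)\le s_4$ and $\log(N+1)\le s_4$.

We always run Find with
$$k=4N,\qquad\ell=\lceil\log(p/\beta)\rceil,\qquad J=8c_2u^8,\qquad\lambda=s_8.$$
Here $c_2k/J=\lambda/2$, and (7) gives $c_22^J\ell\le\lambda/2$ when $u_0$ is large. So Lemma 4 applies, in time $\mathrm{poly}(n,2^N)$ with degree independent of $u$.

**Lemma 5.** In time $\mathrm{poly}(n,2^N)$ one can whp compute

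* an integer $d$ with $|d-\log b|\le1$,
* a description of a partition $B=Y_0\sqcup Y_1\sqcup\dots\sqcup Y_m$,
* subspaces $W_1,\dots,W_m$, and
* nonnegative weights $w_0,\dots,w_m$ summing to 1,

with the following properties. Put $\nu=\sum_{i:w_i>0}w_i\mu_{Y_i}$, and say that $A$ *owns* $i$ if $\nu(A\cap Y_i)>\beta w_i$.

**(i)** We have $m\le2^{10s_4}$. For $i\ge1$, the set $Y_i$ lies in a coset of $W_i$, and $\dim W_i\ge\log b-2N$.

**(ii)** We have $\nu\le2\mu$ pointwise, and $\nu(A)\ge\frac12+\frac14\gamma_A$ for every compatible $A$.

**(iii)** No compatible $A$ owns $0$. If a compatible $A$ owns $i\ge1$, then $e(W_i,H_A)\le2s_4$.

*Proof.* For a compatible $A$, some coset of $H_A$ contains at least $b/(2p)$ points of $B$, and its size is at most $2^Nb$. So $F=\mathrm{Find}(B)$ satisfies $|B\cap F|\ge2^{-\lambda}b$ and $|F|\le2^{N+\lambda}b$. Both $|B\cap F|/b$ and $|B\cap F|/|F|$ are then at least $2^{-2N}$. Estimate them to relative error 1%, by sampling $B$ and $F$ respectively. Since $|F|$ is known, this yields $d$.

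Now start with $R=B$ and repeat these steps.

1. Estimate $\mu(R)$. Use the estimate to stop only if $\mu(R)\le2^{1-N}$ and to continue only if $\mu(R)\ge2^{-N}$.
2. Let $F=\mathrm{Find}(R)$. Stop if $\dim F>d+2N$. Otherwise put $Y=R\cap F$.
3. Let $F'=\mathrm{Find}(Y)$. If $\dim F'\le\dim F-s_4$, replace $(Y,F)$ by $(Y\cap F',F')$ and repeat this step.
4. Record $Y$ as the next $Y_i$ and the direction space of $F$ as $W_i$. Remove $Y$ from $R$.

Let $Y_0$ be the final $R$.

*Property (i) and the running time.* The quantity $\log(|F|/|Y|)$ is nonnegative. After step 2 it is at most $3N+\lambda+1\le4N$. Each replacement lowers it by at least $s_4-\lambda\ge s_4/2$. Hence a round makes at most $8u^4$ replacements, and throughout the round
$$|Y|\ge2^{-(8u^4+1)\lambda}|R|\ge2^{-9s_4}|R|\ge2^{-2N}b.$$
Thus $m\le1+N2^{9s_4}\le2^{10s_4}$, and (i) follows.

Every set passed to Find is $B$ intersected with an explicit Boolean combination of flats, and has $\mu$-mass at least $2^{-2N}$. Membership in it takes one query to $B$, and it can be sampled by rejection. This gives the running time.

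*Property (ii).* If the procedure stopped in step 1, set $w_0=0$. Every other part has $\mu$-mass at least $2^{-2N}$. Estimate these masses to relative error $2^{-N}$, and normalize them to obtain the weights. Then $\nu\le2\mu$, and $\nu\ge(1-2^{1-N})\mu$ outside a set of $\mu$-mass at most $2^{1-N}$. Therefore
$$\nu(A)\ge\mu(A)-2^{2-N}\ge\mu(A)-\varepsilon/8,$$
and (1) gives (ii).

*Property (iii).* Suppose $A$ owns $0$. Then $w_0>0$, so the procedure stopped in step 2. Some $H_A$-coset contains at least $\beta|R|/p$ points of $R$ and has size at most $2^Nb\le2^{2N}|R|$. It is admissible for $R$, so $\dim F\le\log b+N+\lambda\le d+2N$. This contradicts the stopping rule.

Suppose $A$ owns $i\ge1$, and let $F$ be the final flat of that round. Some $H_A$-coset meets $F$ in a flat $F^*$ containing at least $\beta|Y_i|/p$ points of $Y_i$. Since $|F^*|\le|F|\le2^{4N}|Y_i|$, it is admissible for $Y_i$. The last call in step 3 therefore gives
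$$\dim F-s_4<\dim F'\le\dim F^*+\lambda.$$
As $\dim F^*=\dim(W_i\cap H_A)$, we obtain $e(W_i,H_A)\le2s_4$. ∎

## 5. Proof of Theorem 1

Fix an output satisfying Lemma 5. The rest of the algorithm is deterministic and makes no oracle calls. For an index set $I$, write $Y_I=\bigcup_{i\in I}Y_i$ and $w(I)=\sum_{i\in I}w_i$. Throughout this section, $A$ denotes a compatible set.

**Lemma 6.** Let $X$ be a subspace and $I\subseteq\{1,\dots,m\}$, with $e(W_i,X)\le s$ for all $i\in I$. If $\nu(A\cap Y_I)\ge x>0$, then
$$\dim(X\cap H_A)\ge\log(xb)-s-s_2.$$

*Proof.* Since $\nu\le2\mu$, some $Y_i$ with $i\in I$ shares at least $xb/(2mp)$ points with one $H_A$-coset. Hence $|W_i\cap H_A|\ge xb/(2mp)$. Now use $\log(2mp)\le11s_4\le s_2$ and the last inequality in (2). ∎

### Proxies for the unknown subspaces

Let $\mathcal X$ be the family of subspaces that have dimension at most $d+2N$ and are sums of between 1 and $4u^2$ of the $W_i$. Then $|\mathcal X|\le m^{4u^2}\le2^{40s_2}\le2^N$. For $X\in\mathcal X$, put
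$$I(X)=\{i\ge1:e(W_i,X)\le s_2\}.$$

**Lemma 7.** For every $A$ there is $X_A\in\mathcal X$ such that $e(X_A,H_A)\le8s_2$ and $I(X_A)$ contains every index that $A$ owns.

*Proof.* Since $\nu(A)>\beta$, the set $A$ owns some index $i$, and $i\ge1$ by (iii). Start with $X=W_i$. While some owned $j$ has $e(W_j,X)>s_2$, replace $X$ by $X+W_j$.

With $h$ summands, (iii) and (2) give $e(X,H_A)\le2hs_4$. So
$$\log b-2N+(h-1)s_2\le\dim X\le\log b+N+2hs_4.$$
For $h=4u^2$ this would give $N\le9s_2$, which is false. The process therefore ends with $h<4u^2$. At that point $e(X,H_A)\le8s_2$ and $\dim X\le d+2N$. ∎

### Completing a proxy

The pieces indexed by $I(X)$ may have total weight less than $1/2$. A compatible set could then avoid them almost entirely, but only by containing almost everything else. We enlarge $X$ to serve all such sets.

For $X\in\mathcal X$, put
$$I=I(X),\qquad\bar I=\{0,\dots,m\}\setminus I,\qquad r=\tfrac12-w(I).$$
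Thus $w(\bar I)=\frac12+r$. Call $X'\in\mathcal X$ a *partner* of $X$ if $w(\bar I\setminus I(X'))\le2r$.

If $r\le0$ or $X$ has no partner, set $V(X)=X$. Otherwise proceed as follows.

1. Let $D$ be any partner. While some partner $X'$ has $e(D,X')>s_1$, replace $D$ by $D\cap X'$. Each replacement lowers $\dim D$ by more than $s_1$.
2. Put $\tau=\lfloor d+\log r\rfloor-6s_1$. If $\dim D<\tau$, discard $X$.
3. Otherwise choose $D'$ with $X\cap D\le D'\le D$ and $\dim D'=\max(\tau,\dim(X\cap D))$. Set $V(X)=X+D'$.

The next two lemmas show that every completion has large intersection with every $H_A$, and that the completion of $X_A$ is barely larger than $H_A$.

**Lemma 8.** If $X$ is not discarded, then for every $A$,
$$\dim(V(X)\cap H_A)\ge\log(\gamma_Ab)-8s_1.$$

*Proof.* If $\nu(A\cap Y_I)\ge\gamma_A/8$, then Lemma 6 gives $\dim(X\cap H_A)\ge\log(\gamma_Ab)-3-2s_2$, which suffices.

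Otherwise (ii) gives $\nu(A\cap Y_{\bar I})>\frac12+\gamma_A/8$. Hence
$$r>\gamma_A/8,\qquad\nu(Y_{\bar I}\setminus A)<r.$$
An index $i\in\bar I\setminus I(X_A)$ is not owned by $A$, so $\nu(Y_i\setminus A)\ge w_i/2$. These indices therefore have total weight at most $2r$, and $X_A$ is a partner of $X$.

Thus $D$ and $D'$ were constructed, and
$$e(D',H_A)\le e(D,X_A)+e(X_A,H_A)\le s_1+8s_2.$$
It follows that
$$\dim(V(X)\cap H_A)\ge\tau-s_1-8s_2\ge\log(\gamma_Ab)-5-7s_1-8s_2\ge\log(\gamma_Ab)-8s_1.\qquad∎$$

**Lemma 9.** For every $A$, the proxy $X_A$ is not discarded, and $\dim V(X_A)\le\dim H_A+8s_2$.

*Proof.* Put $X=X_A$. If $r\le0$ or there is no partner, Lemma 7 gives the claim.

Otherwise let $D_h=X'_1\cap\dots\cap X'_h$ be the value of $D$ after $h$ partners have been used, where $1\le h\le5u$. Put
$$I'=\bar I\cap I(X'_1)\cap\dots\cap I(X'_h).$$
Then $w(\bar I\setminus I')\le2rh\le10ur$. Since $A$ owns no index in $\bar I$,
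$$\nu(A\cap Y_{\bar I\setminus I'})\le10ur\beta=r/2.$$
On the other hand, $\nu(A\cap Y_{\bar I})\ge\nu(A)-w(I)\ge r+\gamma_A/4$. Hence $\nu(A\cap Y_{I'})\ge r/2+\gamma_A/4$.

For $i\in I'$, (2) gives $e(W_i,D_h)\le hs_2\le5s_1$. So Lemma 6 yields
$$\dim(D_h\cap H_A)\ge\log\big((r/2+\gamma_A/4)\,b\big)-5s_1-s_2.\tag{8}$$
Since $\gamma_A/4\ge2^{-N}$, the right side is at least $\log b-2N$. If the construction reached $h=5u$, however, we would have
$$\dim D_h\le d+2N-(5u-1)s_1<\log b-2N.$$
So it stops earlier, and (8) holds for the final $D$. In particular
$$\dim(D\cap H_A)\ge d+\log r-2-5s_1-s_2\ge\tau,$$
and $X$ is not discarded.

If $\dim(X\cap D)\ge\tau$, then $V(X)=X$ and we are done. Otherwise we compare $D'$ with the unknown subspace $D\cap H_A$. Since $X\cap D'=X\cap D$,
$$\begin{aligned}
\dim V(X)&=\dim X+\tau-\dim(X\cap D)\\
&\le\dim X+\dim(D\cap H_A)-\dim(X\cap D\cap H_A)\\
&=\dim\big(X+(D\cap H_A)\big)\\
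&\le\dim(X+H_A)\le\dim H_A+8s_2.\qquad∎
\end{aligned}$$

### The output

Let $V^*$ be a completion $V(X)$ of least dimension. Output any subspace $V\le V^*$ of dimension $\max(0,\dim V^*-8s_2)$. The total running time is $\mathrm{poly}(n,2^N)$.

Lemma 9 gives $|V|\le|H_A|\le|A|$ for every $A$. Lemma 8 and the identity $\gamma_Ab=\varepsilon|A|$ give
$$|V\cap H_A|\ge2^{-8s_1-8s_2}\varepsilon|A|.$$
Therefore
$$q_A(V)\le\frac{p\,|H_A|}{|V\cap H_A|}\le\frac{p\,2^{8s_1+8s_2}}{\varepsilon}\le\frac{2^{9N/u}}{\varepsilon}.\tag{9}$$

It remains to choose $u$ and $N$. Put $a=\log(1/\varepsilon)$ and $L=\log(2K)$. Let $u$ be the largest integer $u\ge u_0$ with $2^{u^9}L\le a$, or $u_0$ if there is none. Let $N$ be the least multiple of $u^8$ satisfying (7).

Then $N=O(a+L)$, so the running time is polynomial in $n,K,1/\varepsilon$ with absolute degree. Also $2^{(u+1)^9}>a/L$, so $u=\Omega\big(\log^{1/9}(2+a/L)\big)$. Substituting into (9) gives the bound of Theorem 1.

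Finally, fix $\delta>0$. If $\omega\le\delta$, the last assertion of the theorem is immediate. Otherwise $a\le2^{(C/\delta)^9}L$. Since $\omega\le C$, the factor $\varepsilon^{-\omega}$ is then at most a power of $2K$ depending only on $\delta$. ∎

## 6. Proof of Theorem 2

Let $M_q(V)$ be the largest $\mu$-mass of a union of at most $q$ cosets of $V$. The next proposition holds for any nonempty $B$. It loses nothing in either the dimension or the number of cosets.

**Proposition 10.** Given access to $B$ and $T\ge2$, one can whp list $T^{O(\log T)}$ subspaces with the following property. For every subspace $H$ with $|H|\le Tb$ and every $q\le T$, some listed $V$ has
$$\dim V\le\dim H,\qquad M_q(V)\ge M_q(H)-1/T.$$
The algorithm uses $\mathrm{poly}(n,T)$ oracle calls and time $T^{O(\log T)}\mathrm{poly}(n)$.

*Proof.* Put $k=\lceil(3c_1+1)\log T\rceil$ and $\theta=2^{-k}/(2T^2)$.

*The algorithm.* Put $\{0\}$ on the list. Run Lemma 3 on $B$ with parameter $T^3$. For each resulting subspace $W$, do the following.

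1. By sampling, find at most $2/\theta$ cosets $x_i+W$ that include every $W$-coset of $\mu$-mass at least $\theta$. Let $B'$ be the part of $B$ in these cosets, and put $f=1_{B'}$.
2. Apply (D) with threshold $\theta$ to each function $w\mapsto f(x_i+w)$ on $W$. Let $\Gamma_W$ be the union of the resulting lists of characters.
3. Enumerate all subspaces $U$ spanned by $W$ and at most $k$ vectors $x_i+x_j$. Let $\Gamma_U$ be the set of characters of $U$ whose restriction to $W$ lies in $\Gamma_W$. Then $|\Gamma_U|\le2^k|\Gamma_W|=T^{O(1)}$.
4. For each $U$, enumerate the common kernels $H''\le U$ of at most $k$ members of $\Gamma_U$. For each $H''$ and each possible codimension from $0$ to $k$, list one subspace of $H''$ of that codimension.

Steps 3 and 4 make no oracle calls, so the resource bounds hold.

*Localizing $H$.* Fix $H$ and $q$, and let $Z$ be a union of cosets attaining $M_q(H)$. If $\mu(Z)\le1/T$, then $\{0\}$ suffices. Otherwise some $H$-coset contains at least $b/T^2\ge\max(b,|H|)/T^3$ points of $B$. Lemma 3 then supplies $W$ with $|W|\le b$ and $|W\cap H|\ge b/T^{3c_1}$. Hence $e(W,H)\le k$ and $e(H,W)\le k$.

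The set $Z$ meets at most $T2^k$ cosets of $W$, so
$$\mu(Z\cap B')\ge\mu(Z)-T2^k\theta=M_q(H)-\frac1{2T}.\tag{10}$$

Let $U$ be spanned by $W$ and all vectors $x_i+x_j$ that lie in $W+H$. Since $W\le U\le W+H$, at most $k$ of these vectors are needed, so $U$ occurs in step 3. The subspace $H'=H\cap U$ has codimension at most $e(W,H)\le k$ in $U$.

Suppose $y\in x_i+W$ and $y'\in x_j+W$ satisfy $y+y'\in H$. Then $x_i+x_j\in W+H$, so $y+y'\in U\cap H=H'$. Thus $Z\cap B'$ is covered by at most $q$ distinct cosets of $H'$.

*Discarding small Fourier coefficients.* For a character $\chi$ of $U$ and $y\in G$, put
$$\hat f_y(\chi)=\mathbb E_{v\in U}f(y+v)\chi(v).$$
If $\chi\notin\Gamma_U$, splitting this average into $W$-cosets shows that $|\hat f_y(\chi)|\le\theta$ for every $y$.

Let $H''$ be the common kernel of the members of $\Gamma_U$ that are trivial on $H'$. Then $H'\le H''\le U$. At most $k$ of these characters are needed to define $H''$, so it occurs in step 4.

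The average of $f$ on $y+H'$ is the sum of $\hat f_y(\chi)$ over the characters trivial on $H'$, and likewise for $H''$. The two sums differ in at most $2^k$ terms, all outside $\Gamma_U$. Hence
$$\big|\mathbb E_{y+H'}f-\mathbb E_{y+H''}f\big|\le2^k\theta\qquad(y\in G).\tag{11}$$

*Restoring the dimension.* The list contains some $V\le H''$ with $\dim V=\dim H'\le\dim H$.

Consider an $H''$-coset on which $f$ has average $t$, and which contains $j$ of the $H'$-cosets covering $Z\cap B'$. By (11), those $j$ cosets contain at most $j|H'|(t+2^k\theta)$ points of $B'$. The $j$ fullest $V$-cosets in the same $H''$-coset contain at least $j|V|t=j|H'|t$ points of $B'$.

Summing over $H''$-cosets and using $q|H'|\le T^2b$, we obtain
$$M_q(V)\ge\mu(Z\cap B')-T^22^k\theta.$$
With (10), this gives $M_q(V)\ge M_q(H)-1/T$. ∎

*Proof of Theorem 2.* Apply Proposition 10 with $T=\lceil8p/\varepsilon\rceil$. By (1), every compatible $A$ has $|H_A|\le Tb$ and $M_p(H_A)\ge\frac12+\frac\varepsilon4$. So the list contains a subspace $V_A$ with
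$$|V_A|\le|A|,\qquad M_p(V_A)\ge\tfrac12+\tfrac\varepsilon8.$$

We finish with Peng's selection rule. Using one fresh sample of polynomial size, estimate $M_p$ to within $\varepsilon/16$ for all listed subspaces. Among those with estimate at least $\frac12+\frac\varepsilon{16}$, output one, $V$, of least dimension.

Every $V_A$ qualifies, so $|V|\le|A|$ for all compatible $A$. Also $M_p(V)\ge\frac12$. By (1), a union of $p$ cosets of $\mu$-mass at least $\frac12$ contains at least $\gamma_Ab/2=\varepsilon|A|/2$ points of $A$. One $V$-coset therefore contains a set $A'\subseteq A$ with $|A'|\ge\varepsilon|A|/(2p)$.

Translates of $A'$ by points of $A$ in distinct $V$-cosets are disjoint subsets of $A+A$. Hence
$$q_A(V)\le\frac{K|A|}{|A'|}\le\frac{2Kp}{\varepsilon}.\qquad∎$$

## 7. Polynomial dependence on $1/\varepsilon$ is necessary

**Proposition 11.** Let $n$ be even, $K=1$, and $\varepsilon=2^{-t}$ for an integer $1\le t\le n/2$. A learner that achieves cost less than $2^{n/4}$ with probability at least $2/3$ on every instance needs at least $1/(12\varepsilon)$ oracle calls in the worst case.

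*Proof.* Write $G=U_0\oplus U_1$ with $|U_0|=|U_1|=a=2^{n/2}$. For $i\in\{0,1\}$, obtain $B_i$ from $U_0\cup U_1$ by deleting a uniformly random set of $\varepsilon a$ nonzero points of $U_{1-i}$. Then $U_i$ is compatible with $B_i$.

If $|V|\le a$, then $|V\cap U_0|\,|V\cap U_1|\le a$. So the two events $q_{U_i}(V)<\sqrt a$ are disjoint.

Run the learner, limited to $Q$ calls, on $U_0\cup U_1$. Couple this with its run on $B_i$ by redrawing any sample that falls in the deleted set. The runs agree until a deleted point is sampled or queried. The first run is independent of the deleted set, so this happens with probability at most $Q\varepsilon a/(a-1)\le2\varepsilon Q$.

In the first run, each of the two disjoint events therefore has probability at least $\frac23-2\varepsilon Q$. This forces $Q\ge1/(12\varepsilon)$. ∎
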